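\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Int}{\mathrm{Int}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title[Minimal polynomials in quasi-independence models]{Minimal polynomials of maximum likelihood estimates in quasi-independence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

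\begin{document}

\begin{abstract}
We find the minimal polynomial of every coordinate of the maximum likelihood estimate (MLE) in every two-way quasi-independence model. Its degree is the beta invariant of a subtable that is read off from the bipartite graph of the model, and the polynomial itself is an explicit determinant. The coordinate in row $i$ and column $j$ is a rational function of the data if and only if every cycle of length at least six through the vertices $i$ and $j$ has at least two chords. These results extend the classification and the clique formula of Coons and Sullivant, which cover the case in which all coordinates are rational.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Coons and Sullivant \cite{CS} proved that a two-way quasi-independence model has rational MLE exactly when its graph is doubly chordal bipartite, and they wrote the MLE of such a model in terms of cliques. Their theorem treats the MLE as a whole. For any other graph it says that some coordinate is not rational, but it does not say which coordinates these are, what their degrees are, or what equations they satisfy. We answer these three questions for every pattern of structural zeros (Theorems \ref{thm:Degree}, \ref{thm:Rational} and \ref{thm:Main}).

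Later work has described the rational models as toric fiber products \cite{CHP} and has shown that the ML-degree cannot increase on a facial submodel \cite{AOW}. Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop \cite{CHKO} identified the ML-degree of a weighted independence model with the beta invariant of a matroid. This count carries over to tables with structural zeros (compare \cite{FM}), and we regard it as known. It is only an upper bound for the degree of a coordinate, and different cells of one table can have different degrees. The closest earlier equation for a single coordinate concerns the scaling of a positive matrix to uniform margins. It was conjectured by Rowland and Wu \cite{RW} and is proved by Colbrook and Stepaniants \cite[Theorem~11.1]{CoSt}. That equation vanishes identically as soon as a minor avoiding the first row and column and its bordered minor are both zero, which is the usual situation for a $0/1$ matrix.

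Let $S\subset[m]\times[n]$ be the set of cells that are not structural zeros. We write $ij$ for the cell $(i,j)$.

\begin{defn}
The \emph{quasi-independence model} $\Mcal_S$ consists of the positive probability distributions on $S$ of the form $p_{kl}=s_kt_l$. The graph $G_S$ has vertex set $E=[m]\sqcup[n]$, the rows and the columns, and edge set $S$. For data $u\in\R^S_{>0}$, the MLE $\hat p$ is the point of $\Mcal_S$ that maximizes $\prod p_{kl}^{u_{kl}}$. The \emph{degree} of $\hat p_{ij}$ is its degree as an algebraic function over the field $\C(u)$.
\end{defn}

The fitted count $u_{++}\hat p_{ij}$, where $u_{++}$ is the sample size, depends only on the component of $G_S$ that contains $ij$. So we assume throughout that $G_S$ is connected. Let $A$ be the $0/1$ matrix with support $S$, and index the columns of $[\,I_m\mid A\,]$ by $E$. If $\rk(Y)$ is the rank of the columns indexed by $Y$, then Crapo's \emph{beta invariant} is
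\begin{equation}\label{eqn:Beta}
\beta(S)=(-1)^m\sum_{Y\subset E}(-1)^{|Y|}\rk(Y).
\end{equation}

\begin{defn}\label{def:IntroCore}
Fix $ij\in S$. A \emph{branch} at $ij$ is a set $Y\subset E\setminus\{i,j\}$ with $|Y|\ge2$ such that, for some $Y_0\subset Y$ and $X_0\subset E\setminus Y$, the edges leaving $Y$ are exactly the pairs in $Y_0\times X_0$. To \emph{prune} $Y$ is to delete all of $Y$ except one vertex of $Y_0$. A subtable obtained by pruning until no branch remains is a \emph{core} of $S$ at $ij$.
\end{defn}

Our first result gives the degree of every cell.

\begin{thm}\label{thm:Degree}
Let $ij\in S$ and let $S'$ be any core of $S$ at $ij$. Then $\hat p_{ij}$ has degree exactly $\beta(S')$.
\end{thm}

Our second result describes the cells of degree one. As in \cite{CS}, let $\Max(ij)$ be the set of maximal rectangles $I\times J\subset S$ that contain $ij$. Let $\Int(ij)$ consist of the maximal sets among the intersections of two distinct members of $\Max(ij)$. Write $D^+$ for the sum of the data over a set of cells $D$.

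\begin{thm}\label{thm:Rational}
The coordinate $\hat p_{ij}$ is a rational function of $u$ if and only if every cycle of $G_S$ of length at least six that contains both vertices $i$ and $j$ has at least two chords. In this case
\begin{equation}\label{eqn:Clique}
\hat p_{ij}=\frac{u_{i+}u_{+j}\prod_{C\in\Int(ij)}C^+}{u_{++}\prod_{D\in\Max(ij)}D^+}.
\end{equation}
If $i$ and $j$ lie on a cycle of length $2q\ge6$ with at most one chord, then $\hat p_{ij}$ has degree at least $q-1$.
\end{thm}

Applying Theorem \ref{thm:Rational} to all cells at once gives the theorem of Coons and Sullivant, which our proofs do not use. Theorem \ref{thm:Main} sharpens Theorem \ref{thm:Degree} by giving the minimal polynomial, and it allows arbitrary positive weights on the cells. All degrees are taken over $\C(u)$; for special numerical data the degree can be smaller.

The paper is arranged as follows. Section \ref{sec:Equations} recalls the link between the likelihood equations and matroids. Section \ref{sec:Cores} shows that pruning does not change the fitted count in the cell $ij$. Section \ref{sec:Formula} defines the determinant and states Theorem \ref{thm:Main}, which is proved in Sections \ref{sec:Eigen} and \ref{sec:Separate}. The key step is Lemma \ref{lem:Separate}: in a core, one cell distinguishes all complex solutions of the likelihood equations. In Section \ref{sec:Extremes} we prove Theorem \ref{thm:Rational} and show that in almost all square tables, every cell has nearly the largest possible degree.

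\section{The Likelihood Equations and the Matroid of a Table}\label{sec:Equations}

In this section we fix notation and gather the known results that we need. Let $A=(a_{kl})$ be any nonnegative real matrix with support $S$, and consider the weighted model $p_{kl}=a_{kl}s_kt_l$. The $0/1$ matrices give the models $\Mcal_S$. We call $A$ \emph{connected} when $G_S$ is, and we call $\hat P=u_{++}\hat p$ the \emph{fitted table}.

\begin{thm}[Birch's Theorem, {\cite[Chapter~7]{Sul}}]\label{thm:Birch}
For $u\in\R^S_{>0}$, the fitted table is the unique matrix $(a_{kl}x_ky_l)$ with $x,y>0$ that has the same row sums $r_k=u_{k+}$ and column sums $c_l=u_{+l}$ as $u$.
\end{thm}

Let $M$ be the matroid on $E$ given by the columns of $[\,I_m\mid A\,]$, and define $\beta(A)=\beta(M)$ by \eqref{eqn:Beta}. Removing a column of $A$ deletes an element of $M$, and removing a row contracts one. Write $A[X,Y]$ for the submatrix whose rows are the rows in $X$ and whose columns are the columns in $Y$. For a partition $E=X\sqcup Y$, the connectivity function of $M$ is
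\begin{equation}\label{eqn:Kappa}
\kappa(Y)=\rk(X)+\rk(Y)-m=\operatorname{rank}A[X,Y]+\operatorname{rank}A[Y,X].
\end{equation}
Since $A$ is connected, $\kappa(Y)\ge1$ whenever $X$ and $Y$ are nonempty; that is, $M$ is connected. It is \emph{$3$-connected} if also $\kappa(Y)\ge2$ whenever $|X|,|Y|\ge2$.

\begin{prop}\label{prop:Beta}
The following hold for matroids with at least two elements.
\begin{enumerate}
\item \cite{Crapo} If $M$ has a loop or a coloop, then $\beta(M)=0$. Two parallel elements have $\beta=1$. In all other cases $\beta(M)=\beta(M\setminus g)+\beta(M/g)$ for every element $g$.
\item \cite{Bry} If $M$ is connected and $M'$ is a minor of $M$, then $\beta(M')\le\beta(M)$.
\item \cite{OxBeta} If $M$ is $3$-connected on the set $E$, then $\beta(M)\ge(|E|-2)/2$.
\end{enumerate}
\end{prop}

\begin{notation}
Vectors in $\C^E$ are multiplied and divided coordinatewise. The standard basis vectors are $\bfe_g$, and $\one$ is their sum. For $\lambda\in\C^E$ and $Y\subset E$, put $\lambda_Y=\sum_{g\in Y}\lambda_g$ and $\lambda^Y=\prod_{g\in Y}\lambda_g$. The \emph{signed margins} of a table form the vector $\lambda$ with $\lambda_k=r_k$ for each row $k$ and $\lambda_l=-c_l$ for each column $l$. Since $G_S$ is connected, taking signed margins maps $\C^S$ onto the hyperplane $H=\{\lambda\mid\lambda_E=0\}$.
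\end{notation}

Let $\lambda\in H$ have nonzero coordinates. A \emph{solution} for $\lambda$ is a complex matrix $P=(a_{kl}x_ky_l)$ with signed margins $\lambda$. The row span of $[\,I_m\mid A\,]$ and its orthogonal complement are
\[
L=\{z=(x,A^{\mathsf T}x)\mid x\in\C^m\}\qquad\text{and}\qquad L^\perp=\{w=(Ay,-y)\mid y\in\C^n\}.
\]
The margin conditions on $P$ say that $zw=\lambda$. By connectedness, $P$ determines $(z,w)$ up to the rescaling $(\gamma z,w/\gamma)$. So the solutions correspond to the points $z\in\mathbb P(L)$ with nonzero coordinates and $\lambda/z\in L^\perp$. These are the critical points of $\sum\lambda_g\log z_g$ on the complement of a hyperplane arrangement, and their number is known.

\begin{thm}[\cite{VarCrit,OT,Sil}]\label{thm:Count}
For generic $\lambda\in H$ there are exactly $\beta(A)$ solutions.
\end{thm}

To a solution $P$ we attach the matrix and the subspace
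\begin{equation}\label{eqn:Q}
Q=[\,I_m\mid P\diag(c)^{-1}]=\diag(x)\,[\,I_m\mid A\,]\diag(z)^{-1},\qquad U=z^{-1}L.
\end{equation}
Then $U$ is the row span of $Q$, the matroid of $Q$ is $M$, the rows of $Q$ sum to $\one$, and $Q\lambda=0$. We also have
\begin{equation}\label{eqn:Ratio}
P_{ij}=a_{ij}c_j\,z_i/z_j .
\end{equation}
Let $\langle v,v'\rangle=\sum\lambda_gv_gv'_g$, and denote orthogonal complements for this form by a superscript $\circ$. Thus $U^\circ=w^{-1}L^\perp$. We normalize minimal polynomials to have constant term $1$.

\begin{prop}\label{prop:Generic}
Fix $ij\in S$.
\begin{enumerate}
\item For generic $\lambda$, every solution has $U+U^\circ=\one^\circ$ and $U\cap U^\circ=\C\one$. The pairs $(z,w)$ with $z_j=1$ are locally holomorphic functions of $\lambda$.
\item The product $\prod_P(1-t/P_{ij})$ over all solutions is a power of the minimal polynomial of $\hat P_{ij}$ over $\C(u)$.
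\end{enumerate}
\end{prop}

\begin{proof}
Let $Z\subset L\times L^\perp$ be the open set on which no coordinate vanishes, and let $Z_1\subset Z$ be given by $z_j=1$. Then $Z_1$ is smooth and irreducible of dimension $m+n-1=\dim H$. The map $Z_1\to H$ that sends $(z,w)$ to $zw$ is dominant by Birch's Theorem. So it is a local isomorphism at every point over a generic $\lambda$. The differential of $zw$ on $Z$ has image $wL+zL^\perp=\lambda(U+U^\circ)$, and this must be $H=\lambda\one^\circ$. Taking complements gives $U\cap U^\circ=\C\one$.

The product in (2) is the norm of $1-t/P_{ij}$ for the field extension $\C(Z_1)/\C(H)$. It is therefore a power of an irreducible polynomial over $\C(H)$. That polynomial stays irreducible over the purely transcendental extension $\C(u)$, and it vanishes at $\hat P_{ij}$ because $\hat P$ is a solution.
\end{proof}

\section{Branches and Cores}\label{sec:Cores}

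In this section we reduce the study of a fixed cell $ij\in S$ to the case of a table without branches. For $0/1$ matrices, a branch is one side of a split in the sense of Cunningham \cite{Cun}. Related reductions of incomplete tables are classical \cite[Chapter~5]{BFH}.

\begin{defn}
A \emph{branch} of $A$ at $ij$ is a set $Y\subset E\setminus\{i,j\}$ with $|Y|\ge2$ and $\kappa(Y)=1$. To \emph{prune} $Y$, choose $g\in Y$ with a neighbor outside $Y$ and delete the rows and columns in $Y\setminus\{g\}$. A \emph{core} of $A$ at $ij$ is a submatrix obtained by pruning until no branch remains.
\end{defn}

By \eqref{eqn:Kappa}, this agrees with Definition \ref{def:IntroCore} for $0/1$ matrices. We prune a table of data $u$ as well. The pruned table $u'$ keeps the cells with both vertices outside $Y$. For each neighbor $f\notin Y$ of $g$, its entry on the edge between $f$ and $g$ is the sum of $u$ over all edges between $f$ and $Y$.

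\begin{prop}\label{prop:Prune}
Let $(A',u')$ be obtained from $(A,u)$ by pruning a branch at $ij$. Then $A'$ is connected, and the two fitted tables have the same entry in the cell $ij$. This entry has the same minimal polynomial over $\C(u')$ and over $\C(u)$.
\end{prop}

\begin{proof}
Let $X=E\setminus Y$. After transposing if necessary, $A[Y,X]=0$ and $A[X,Y]$ has rank one. Then $g$ is a column, and there are $\gamma_l\ge0$ with $\gamma_g=1$ such that $a_{kl}=\gamma_la_{kg}$ for all rows $k\in X$ and columns $l\in Y$. Every vertex of $X$ with a neighbor in $Y$ is adjacent to $g$, so $A'$ is connected.

Pruning a table with signed margins $\lambda$ leaves the margins on $X$ unchanged and gives $g$ the signed margin $\lambda_Y$. Hence $u'$ has the same margins as the pruned table of $\hat P=(a_{kl}x_ky_l)$. The latter has the entries $a_{kg}x_k\sum_{l\in Y}\gamma_ly_l$ in column $g$. By Birch's Theorem it is the fitted table for $(A',u')$. Finally, $u\mapsto u'$ is a linear surjection, so $\C(u)$ is purely transcendental over $\C(u')$.
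\end{proof}

\begin{prop}\label{prop:Extend}
Let $A_0$ be a connected submatrix of $A$ that contains $ij$ and has no branch at $ij$. Then some core of $A$ at $ij$ contains $A_0$.
\end{prop}

\begin{proof}
Let $E_0$ be the vertex set of $A_0$ and let $Y$ be a branch of $A$. If $|Y\cap E_0|\ge2$, then $Y\cap E_0$ is a branch of $A_0$ by \eqref{eqn:Kappa}. So $Y\cap E_0$ has at most one element. If it has one, then that element has a neighbor outside $Y$ because $A_0$ is connected, and we choose it as $g$. Thus $A_0$ survives the pruning, and we repeat.
\end{proof}

\begin{ex}\label{ex:Running}
Our running example is the pattern
\[
A=\begin{bmatrix}
1&1&1&1&1&0\\
1&1&0&0&0&1\\
1&0&1&1&1&0\\
0&0&1&1&0&0\\
0&0&0&1&1&0\\
1&1&0&0&0&1
\end{bmatrix}.
\]
We mark columns with a prime. At the cell $14$, pruning $\{2,6,6'\}$ gives the upper left $5\times5$ block as a core, and it has $\beta=4$. At the cell $11$ we can also prune $\{4,5,3',4',5'\}$. The core is then the upper left $3\times3$ block, which is the double square of \cite{CS} and has $\beta=2$. At the cell $66$, the complement of $\{2,6,6'\}$ is a branch, and the core is a full $2\times2$ table with $\beta=1$. By Theorem \ref{thm:Degree}, the coordinates $\hat p_{14}$, $\hat p_{11}$ and $\hat p_{66}$ have degrees $4$, $2$ and $1$.
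\end{ex}

\section{The Flag Formula for the MLE}\label{sec:Formula}

In this section we define the matrix that takes the place of the clique formula, and we state the main theorem. Fix an order on $E$. For $T\subset E$, let $(T,i)$ be the tuple that lists $T$ in this order and then $i$.

\begin{notation}
Let $\Tcal$ be the set of all $T\subset E\setminus\{i,j\}$ such that $T\cup\{i\}$ is a basis of $M$. Let $R$ be the set of rows outside $T\cup\{i\}$ and $C$ the set of columns in $T$. This identifies $\Tcal$ with the nonsingular square submatrices $A[R,C]$ that avoid row $i$ and column $j$, including the empty one. Put
\[
\sigma_T=a_{ij}-A[i,C]\,A[R,C]^{-1}A[R,j].
\]
This is the coefficient of $i$ when column $j$ of $A$ is expanded in the basis $T\cup\{i\}$.

A \emph{flag} $F$ is a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=E$ of $M$. Let $X_F$ be the matrix whose rows are the indicator vectors of $F_1,\dots,F_m$. For an $m$-tuple $B$ in $E$, let $\varepsilon_F(B)$ be the minor of $X_F$ on the columns $B$. It is zero unless $B$ has one element in each difference $F_s\setminus F_{s-1}$. In that case $B$ is a basis, and $\varepsilon_F(B)$ is the sign of the permutation that sorts $B$ along the flag.
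\end{notation}

\begin{defn}
The \emph{flag matrix} of $(A,u)$ at $ij$ is the $\Tcal\times\Tcal$ matrix $K$ with entries
\[
K_{T,T'}=\frac{\sigma_{T'}\,\lambda^{T'}}{a_{ij}\,c_j}\;\sum_F\frac{\varepsilon_F(T,i)\,\varepsilon_F(T',i)}{\lambda_{F_1}\lambda_{F_2}\cdots\lambda_{F_{m-1}}},
\]
where $\lambda$ is the vector of signed margins of $u$.
\end{defn}

For a solution $P$, let $\varphi^P_T$ be the minor of the matrix $Q$ in \eqref{eqn:Q} on the columns $(T,i)$. Thus
\[
\varphi^P_T=\pm\det P[R,C]\Big/\prod_{l\in C}c_l,
\]
with a sign that depends only on $T$. Any nonzero multiple of $\varphi^P\in\C^\Tcal$ determines $P$. Indeed, the empty minor fixes the scale, the $1\times1$ minors give the cells outside row $i$ and column $j$, and the margins give the rest.

\begin{thm}\label{thm:Main}
Let $A$ be a connected nonnegative matrix and let $a_{ij}>0$. Let $A'$ be a core of $A$ at $ij$, let $u'$ be the pruned data, and let $K$ be the flag matrix of $(A',u')$ at $ij$. Then the minimal polynomial of $u_{++}\hat p_{ij}$ over $\C(u)$ is
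\[
\det(I-tK),
\]
and its degree is $\beta(A')$. For generic $u$, the nonzero eigenvalues of $K$ are simple, and their eigenvectors are the vectors $\varphi^P$ for the solutions $P$ of the pruned table. Exactly one of these solutions is positive on the support of $A'$, and its eigenvalue is $1/(u_{++}\hat p_{ij})$.
\end{thm}

The proof occupies the next two sections.

\begin{ex}
Take the cell $11$ in Example \ref{ex:Running}. The pruned data have the margins
\[
r_2=u_{2+}+u_{6+}-u_{+6},\qquad c_3=u_{+3}+u_{+4}+u_{+5}-u_{4+}-u_{5+},
\]
while $r_1,r_3,c_1,c_2$ are unchanged. The set $\Tcal$ consists of $\{2,3\}$, $\{2,3'\}$, $\{3,2'\}$ and $\{2',3'\}$, with $\sigma_T=1,0,0,-1$. Two columns of $K$ vanish, so $\det(I-tK)=\det(I-tK_0)$ for a $2\times2$ matrix $K_0$. For $k=2,3$, the flat $\{1,k,k'\}$ has signed margin $\alpha_k=r_1+r_k-c_k$. With $b=\frac1{r_1\alpha_2}+\frac1{r_1\alpha_3}$, we get
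\[
K_0=\frac1{c_1}
\begin{bmatrix}
b+\frac1{r_2r_3}+\frac1{r_2\alpha_2}+\frac1{r_3\alpha_3}&b\\[2pt]
b&b+\frac1{c_2c_3}-\frac1{c_2\alpha_2}-\frac1{c_3\alpha_3}
\end{bmatrix}
\begin{bmatrix}r_2r_3&0\\0&-c_2c_3\end{bmatrix}.
\]
For instance, $r=c=(3,2,2)$ gives $K_0=\frac1{27}\left[\begin{smallmatrix}29&-8\\8&-5\end{smallmatrix}\right]$ and $\det(I-tK_0)=(1-t)(1+t/9)$. The root $1$ belongs to the fitted table of the core, whose seven entries all equal $1$.
\end{ex}

\section{Eigenvectors of the Flag Matrix}\label{sec:Eigen}

In this section we compute the spectrum of the flag matrix. Branches are allowed here.

\begin{lemma}\label{lem:Det}
Let $K$ be the flag matrix of a connected matrix $A$ at $ij$, and let $\lambda$ be generic. Then $K\varphi^P=\varphi^P/P_{ij}$ for every solution $P$, and
\[
\det(I-tK)=\prod_P(1-t/P_{ij}).
\]
\end{lemma}

The tools come from the theory of hyperplane arrangements. The space $V$ below is the space of singular vectors of Schechtman and Varchenko \cite{SV}, whose dimension is well known. The vectors of minors and their orthogonality are due to Varchenko \cite{VarBethe}, who also realizes them as eigenvectors of commuting operators \cite{VarChar}. The sum over flags is the twisted intersection form, in the combinatorial version given by Lam \cite{Lam}. We prove the facts that we need directly.

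Let $\partial$ be the antiderivation of the exterior algebra of $\C^E$ with $\partial\bfe_g=1$ for all $g$. For a tuple $B$, let $\bfe_B$ be the wedge product of the $\bfe_g$ with $g\in B$.

\begin{defn}
For a matroid $M$ of rank $m$ on $E$ and $\lambda\in H$, let $V=V(M,\lambda)$ be the space of linear functionals $\theta$ on $\bigwedge^m\C^E$ such that
\begin{enumerate}
\item[(V1)] $\theta(\bfe_B)=0$ whenever $B$ is not a basis,
\item[(V2)] $\theta(\partial\eta)=0$ for all $\eta\in\bigwedge^{m+1}\C^E$, and
\item[(V3)] $\theta(\lambda\wedge\eta)=0$ for all $\eta\in\bigwedge^{m-1}\C^E$.
\end{enumerate}
\end{defn}

An $m\times|E|$ matrix $X$ defines the functional $\theta_X(v_1\wedge\dots\wedge v_m)=\det(Xv_1,\dots,Xv_m)$. If $\one$ is in the row span of $X$, then $\theta_X$ satisfies (V2), because $\theta_X\circ\partial$ is the functional of the matrix $X$ with the row $\one$ added on top. The properties listed after \eqref{eqn:Q} now show that $\theta_Q\in V$ for every solution.

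\begin{prop}\label{prop:Dim}
If $|E|\ge2$ and $\lambda$ is generic, then $\dim V(M,\lambda)\le\beta(M)$.
\end{prop}

\begin{proof}
We induct on $|E|$. The dimension is smallest for generic $\lambda$, so it is enough to find one $\lambda\in H$ for which the bound holds. If $g$ is a loop, then the identity $\bfe_B=\partial(\bfe_g\wedge\bfe_B)+\bfe_g\wedge\partial\bfe_B$ gives $V=0$. If $g$ is a coloop, then $0=\theta(\lambda\wedge\bfe_{B\setminus g})=\pm\lambda_g\theta(\bfe_B)$ for each basis $B$, so $V=0$ when $\lambda_g\neq0$. If $M$ consists of two parallel elements, then (V2) gives $\dim V\le1$.

Otherwise choose $g\in E$, and take $\lambda$ generic subject to $\lambda_g=0$. Restriction to $\bigwedge^m\C^{E\setminus g}$ maps $V(M,\lambda)$ to $V(M\setminus g,\lambda)$. A functional $\theta$ in the kernel is determined by $\theta'(\eta)=\theta(\eta\wedge\bfe_g)$ for $\eta\in\bigwedge^{m-1}\C^{E\setminus g}$. Clearly $\theta'$ satisfies (V1) and (V3) for $M/g$. It satisfies (V2) because $\partial(\eta\wedge\bfe_g)=\partial\eta\wedge\bfe_g\pm\eta$. Hence $\dim V\le\beta(M\setminus g)+\beta(M/g)=\beta(M)$.
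\end{proof}

For an ordered basis $B$ and generic $\lambda$, define
\[
\psi_B=\sum_F\frac{\varepsilon_F(B)}{\lambda_{F_1}\cdots\lambda_{F_{m-1}}}\,\theta_{X_F}.
\]
The flags that contribute correspond to the reorderings of $B$, with $F_s$ the closure of the first $s$ elements.

\begin{prop}\label{prop:PsiInV}
The functional $\psi_B$ lies in $V$.
\end{prop}

\begin{proof}
Each $\theta_{X_F}$ satisfies (V1) and (V2). For (V3), divide row $s$ of $X_F$ by $\lambda_{F_s}$ for each $s<m$. The resulting matrix sends $\lambda$ to $(1,\dots,1,0)$. Expand each determinant in $\psi_B(\lambda\wedge v_2\wedge\dots\wedge v_m)$ along its first column. We obtain a sum over flags $F$ and indices $s<m$ of $\varepsilon_F(B)$ times a cofactor that does not involve $F_s$. Exchanging positions $s$ and $s+1$ in the reordering of $B$ changes only the flat $F_s$ and reverses the sign of $\varepsilon_F(B)$. So the terms cancel in pairs.
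\end{proof}

\begin{prop}\label{prop:Reproduce}
For every $\theta\in V$ and every ordered basis $B$,
\[
\theta(\bfe_B)=\sum_{T\in\Tcal}\lambda^T\,\psi_B(\bfe_T\wedge\bfe_i)\,\theta(\bfe_T\wedge\bfe_j).
\]
\end{prop}

\begin{proof}
Let $\Jcal$ be the ideal generated by $\bfe_D$ and $\partial\bfe_D$ for all dependent sets $D$. Since $\pm\eta\wedge\partial\bfe_D=\partial(\eta\wedge\bfe_D)-\partial\eta\wedge\bfe_D$, conditions (V1) and (V2) show that $\theta$ vanishes on $\Jcal$ in degree $m$.

For a proper nonempty flat $Y$, put $\omega_Y=\lambda_Y^{-1}\sum_{g\in Y}\lambda_g\bfe_g$, and put $\omega_E=\bfe_j$. In each case $\omega_Y$ is supported on $Y$ and $\partial\omega_Y=1$. Let $D=(g_1,\dots,g_d)$ be independent with closure $Y$. Then $\omega_Y\wedge\bfe_D$ is a combination of dependent monomials. Applying $\partial$ gives
\[
\bfe_D\equiv\omega_Y\wedge\partial\bfe_D=\sum_{s=1}^d(-1)^{d-s}\,\bfe_{D\setminus g_s}\wedge\omega_Y\pmod\Jcal.
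\]
Here $(-1)^{d-s}$ is the sign of moving $g_s$ to the last position. By induction on $d$,
\begin{equation}\label{eqn:Barycentric}
\theta(\bfe_B)=\sum_F\varepsilon_F(B)\,\theta(\omega_{F_1}\wedge\dots\wedge\omega_{F_{m-1}}\wedge\bfe_j).
\end{equation}
By (V3) we may subtract $\lambda/\lambda_{F_s}$ from $\omega_{F_s}$ whenever $i\in F_s$. After this change, coordinate $g$ of the $s$th factor is $\lambda_g\big((X_F)_{sg}-(X_F)_{si}\big)/\lambda_{F_s}$. The last row of $X_F$ is $\one$, so for $|T|=m-1$ we have
\[
\det\big((X_F)_{sg}-(X_F)_{si}\big)_{s<m,\ g\in T}=\varepsilon_F(T,i).
\]
The wedge product of the first $m-1$ factors is therefore
\[
\frac1{\lambda_{F_1}\cdots\lambda_{F_{m-1}}}\sum_{|T|=m-1}\lambda^T\varepsilon_F(T,i)\,\bfe_T .
\]
Substitute this into \eqref{eqn:Barycentric}. Only the sets $T\in\Tcal$ contribute, and the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Det}]
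Let $P$ be a solution. By \eqref{eqn:Q}, \eqref{eqn:Ratio} and the description of $\sigma_T$ as a coefficient,
\[
\theta_Q(\bfe_T\wedge\bfe_j)=\sigma_T\frac{z_i}{z_j}\varphi^P_T=\frac{\sigma_TP_{ij}}{a_{ij}c_j}\varphi^P_T\qquad\text{for }T\in\Tcal.
\]
So Proposition \ref{prop:Reproduce}, applied to $\theta_Q$ and the bases $(T,i)$, says that $\varphi^P=P_{ij}K\varphi^P$.

Column $T'$ of $K$ is a multiple of the vector $\big(\psi_{(T',i)}(\bfe_T\wedge\bfe_i)\big)_{T\in\Tcal}$. By Propositions \ref{prop:Dim} and \ref{prop:PsiInV}, $K$ has rank at most $\beta(A)$. It remains to show that the $\beta(A)$ vectors $\varphi^P$ are linearly independent. They then form a basis of the image of $K$, which gives the determinant.

Let $P$ and $P'$ be solutions, and mark the objects attached to $P'$ with a prime. Let $q_1,\dots,q_{m-1}$ be the first $m-1$ rows of $Q$. Together with $\one$ they form a basis of $U$, and $\theta_Q(\bfe_T\wedge\bfe_f)=\det(q_{sg}-q_{sf})_{s<m,\,g\in T}$ for all $f\in E$. The vector $\one$ is orthogonal to $U$ and to $U'$. Hence the Cauchy--Binet formula gives
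\[
\sum_{T\in\Tcal}\lambda^T\varphi^{P'}_T\,\theta_Q(\bfe_T\wedge\bfe_j)=\det\big(\langle q'_s,q_{s'}\rangle\big)_{s,s'<m}.
\]
If $P'=P$, the right side is nonzero because $U\cap U^\circ=\C\one$. If $P'\ne P$, it is zero because $z/z'=w'/w$ is a nonconstant vector in $U'\cap U^\circ$. This proves the independence.
\end{proof}

\section{Separating the Solutions by a Single Cell}\label{sec:Separate}

By Lemma \ref{lem:Det} and Proposition \ref{prop:Generic}, the determinant $\det(I-tK)$ is always a power of the minimal polynomial. In this section we show that the exponent is one for a core.

\begin{lemma}\label{lem:Separate}
Suppose that $A$ has no branch at $ij$. Then for generic $\lambda$, distinct solutions have distinct entries in the cell $ij$.
\end{lemma}

The hypothesis enters through the following consequence of Tutte's Linking Theorem.

\begin{prop}\label{prop:Link}
Suppose that $A$ has no branch at $ij$, and let $e,f\in E\setminus\{i,j\}$ be distinct. Then there is a set $B\subset E\setminus\{i,j,e,f\}$ such that $B\cup\{i,j\}$ and $B\cup\{e,f\}$ are both bases of $M$.
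\end{prop}

\begin{proof}
The Linking Theorem \cite[Theorem~8.5.2]{OxBook} says that for disjoint $X_1,X_2\subset E$, some minor $M'$ on $X_1\cup X_2$ has
\[
\kappa_{M'}(X_1)=\min\{\kappa(Y)\mid X_1\subset Y\subset E\setminus X_2\}.
\]
For $X_1=\{e,f\}$ and $X_2=\{i,j\}$ this minimum is $2$, since there is no branch. So $M'$ has rank two and both pairs are bases of it. Write $M'=M/B\setminus B'$ with $B$ independent and $B'$ coindependent. Then $B$ has the stated property.
\end{proof}

Let $\lambda$ be generic and fix a solution. The vector $(\bfe_i-\bfe_j)/\lambda$ lies in $\one^\circ$. By Proposition \ref{prop:Generic} we can write
\begin{equation}\label{eqn:Tau}
(\bfe_i-\bfe_j)/\lambda=\tau+\tau^*\qquad\text{with }\tau\in U\text{ and }\tau^*\in U^\circ,
\end{equation}
and $\tau$ is unique up to adding a multiple of $\one$. It is the logarithmic derivative of $z$ with respect to the count $u_{ij}$.

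\begin{prop}\label{prop:Distinct}
Suppose that $A$ has no branch at $ij$. For generic $\lambda$ and every solution, the coordinates $\tau_g$ with $g\in E\setminus\{i,j\}$ are pairwise distinct.
\end{prop}

\begin{proof}
Fix distinct $e,f\in E\setminus\{i,j\}$ and let $D=E\setminus\{i,j,e,f\}$. For $\nu\in\C^D$, consider the following square linear system in the unknown $(\zeta,\eta)\in L\times L^\perp$:
\begin{equation}\label{eqn:System}
\zeta_e=\zeta_f=\eta_e=\eta_f=0,\qquad \eta_g+\nu_g\zeta_g=0\quad\text{for }g\in D.
\end{equation}
Let $\delta(\nu)$ be its determinant. For $B\subset D$, the coefficient of $\nu^B$ in $\delta$ is the determinant of the system which says that $\zeta$ vanishes on $B\cup\{e,f\}$ and that $\eta$ is supported on $B\cup\{i,j\}$. That system has only the zero solution exactly when $B\cup\{e,f\}$ is spanning and $B\cup\{i,j\}$ is independent, that is, when both are bases. So $\delta$ is homogeneous, and it is nonzero by Proposition \ref{prop:Link}.

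Let $Z$ and $Z_1$ be as in the proof of Proposition \ref{prop:Generic}, and consider the map $Z\to\C^D$ with coordinates $\nu_g=w_g/z_g$. At a generic point, the image of its logarithmic differential is the projection of $U+U^\circ=\one^\circ$ to $\C^D$. This is all of $\C^D$ because $\lambda_j\ne0$. So the map is dominant, and $\delta(w/z)$ is not identically zero on $Z$. By homogeneity it is not identically zero on $Z_1$. Since $Z_1$ is irreducible and $\dim Z_1=\dim H$, we have $\delta(w/z)\neq0$ at every solution for generic $\lambda$.

Now suppose that $\tau_e=\tau_f$. After adding a multiple of $\one$ to $\tau$ and subtracting it from $\tau^*$, we have $\tau_e=\tau_f=0$. Outside $\{i,j\}$ we have $\tau^*=-\tau$. So $(\zeta,\eta)=(z\tau,w\tau^*)$ solves \eqref{eqn:System} with $\nu_g=w_g/z_g$. It is nonzero by \eqref{eqn:Tau}, which contradicts $\delta(w/z)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Separate}]
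Suppose that the lemma fails. Then the discriminant of $\prod_P(1-t/P_{ij})$ vanishes identically. On a small ball $\Omega\subset H$ of generic points, there are therefore two distinct holomorphic families of solutions $P$ and $P'$ with $P_{ij}=P'_{ij}$ everywhere. Represent them by $(z,w)$ and $(z',w')$ with $z_j=z'_j=1$. By \eqref{eqn:Ratio} we have $z_i=z'_i$. So we can choose the logarithm
\[
h=\log(z/z')\colon\Omega\to\C^E\qquad\text{with }h_i=h_j=0.
\]
Since $dz$ and $dz'$ take values in $L$,
\begin{equation}\label{eqn:Conormal}
\sum_g\lambda_g\,dh_g=\sum_gw_g\,dz_g-\sum_gw'_g\,dz'_g=0.
\end{equation}
Use the $\lambda_g$ with $g\neq j$ as coordinates on $H$. By \eqref{eqn:Conormal}, the vector $(h_g)_{g\ne j}$ is the gradient of $\sum\lambda_gh_g$, so its Jacobian matrix is symmetric. Hence at each point the kernel of $dh$ is the annihilator in $H$ of the image of $dh$.

After replacing $\Omega$ by an open subset, $h$ is a submersion onto a submanifold $\Sigma$ of $\C^E$. Fix $\lambda\in\Omega$, and let $N$ be the kernel of $dh$ at $\lambda$. Then $N$ is the annihilator in $H$ of the tangent space of $\Sigma$ at $h(\lambda)$. From \eqref{eqn:Conormal} and from $h_i=h_j=0$ we obtain
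\begin{equation}\label{eqn:InN}
\{\mu\in\Omega\mid h(\mu)=h(\lambda)\}\subset N\qquad\text{and}\qquad\bfe_i-\bfe_j\in N.
\end{equation}
Let $U$ and $U'$ be the subspaces of the two solutions at $\lambda$, and put
\[
W_1=U\cap U',\qquad W_2=U^\circ\cap(U')^\circ,\qquad W=W_1+W_2.
\]
Both $W_1$ and $W_2$ contain $\one$.

\emph{Step 1: $N=\lambda W$.} Differentiating $zw=\lambda$ in a direction $\mu\in H$ gives
\[
\mu/\lambda=(d\log z)(\mu)+(d\log w)(\mu).
\]
This is the unique way to write $\mu/\lambda$ as a vector of $U$ that vanishes at $j$ plus a vector of $U^\circ$. The same holds for $P'$. If $dh(\mu)=0$, then the two decompositions agree, so $\mu/\lambda\in W$. Conversely, let $\mu/\lambda=v_1+v_2$ with $v_1\in W_1$ and $v_2\in W_2$. After moving a multiple of $\one$ from $v_1$ to $v_2$, we may assume that $v_1$ vanishes at $j$. Then this is the decomposition for both solutions, so $dh(\mu)=0$.

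\emph{Step 2: $v_1v_2\in W$ for all $v_1\in W_1$ and $v_2\in W_2$.} We may assume that $v_1$ and $v_2$ are small. The pairs
\[
\big(z(\one+v_1),\,w(\one+v_2)\big)\qquad\text{and}\qquad\big(z'(\one+v_1),\,w'(\one+v_2)\big)
\]
lie in $L\times L^\perp$, and both have the product $\mu=\lambda(\one+v_1)(\one+v_2)$. They are close to $(z,w)$ and $(z',w')$. So after a common rescaling they are the values of our two families at $\mu$. It follows that $h(\mu)=h(\lambda)$. By \eqref{eqn:InN} and Step 1 we get $(\one+v_1)(\one+v_2)\in W$, and hence $v_1v_2\in W$.

\emph{Step 3: $\dim W\ge|E|-1$.} By \eqref{eqn:InN} and Step 1, we can take $\tau\in W_1$ and $\tau^*\in W_2$ in \eqref{eqn:Tau}. Let a bar denote restriction to the coordinates in $E\setminus\{i,j\}$. Since $\overline{\tau}=-\overline{\tau^*}$, Step 2 gives
\[
\overline\tau\,(\overline{v_1}+\overline{v_2})=\overline{\tau v_2-v_1\tau^*}\in\overline W\qquad\text{for }v_1\in W_1\text{ and }v_2\in W_2.
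\]
Thus $\overline W$ contains $\overline\one$ and is closed under multiplication by $\overline\tau$, so it contains all powers of $\overline\tau$. By Proposition \ref{prop:Distinct} and the Vandermonde determinant, these powers span $\C^{E\setminus\{i,j\}}$. Moreover, $W$ contains the nonzero vector $(\bfe_i-\bfe_j)/\lambda$, whose restriction is zero. This proves the bound.

Since $\one\in W_1\cap W_2$, Step 3 gives $\dim W_1+\dim W_2\ge m+n$. But $\dim W_2\le\dim U^\circ=n$, so $\dim W_1\ge m$ and $U=U'$. By \eqref{eqn:Q}, the subspace $U$ determines the solution. Hence $P=P'$, a contradiction.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Degree}]
By Proposition \ref{prop:Prune}, we may replace $(A,u)$ by $(A',u')$. Lemma \ref{lem:Det} and Theorem \ref{thm:Count} show that $\det(I-tK)=\prod_P(1-t/P_{ij})$ has degree $\beta(A')$. By Proposition \ref{prop:Generic}, it is a power of the minimal polynomial of $\hat P_{ij}$. By Lemma \ref{lem:Separate} its roots are distinct, so it is the minimal polynomial and the nonzero eigenvalues of $K$ are simple. Lemma \ref{lem:Det} identifies the eigenvectors. If a solution is positive on the support of $A'$, then by connectedness it can be written with $x,y>0$. By Birch's Theorem it is the fitted table. Theorem \ref{thm:Degree} is the statement about the degree for $0/1$ matrices.
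\end{proof}

\section{Cells of Smallest and Largest Degree}\label{sec:Extremes}

In this section we apply the main theorem at both ends of the range of degrees. We start with a version of the monotonicity theorem of \cite{AOW} for a single cell.

\begin{cor}\label{cor:Monotone}
Let $A_0$ be a connected submatrix of $A$ that contains $ij$. Then the degree of $\hat p_{ij}$ for $A_0$ is at most its degree for $A$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:Extend}, a core of $A_0$ lies in a core of $A$. Now apply Theorem \ref{thm:Main} and Proposition \ref{prop:Beta}(2).
\end{proof}

From now on $A$ is the $0/1$ matrix of $S$. Call a cycle of $G_S$ \emph{bad} if it has length at least six and at most one chord.

\begin{prop}\label{prop:BadCycle}
The subtable on the vertices of a bad cycle has a $3$-connected matroid.
\end{prop}

\begin{proof}
Suppose that its vertices have a partition $X\sqcup Y$ with $|X|,|Y|\ge2$ and $\kappa(Y)=1$. The edges between $X$ and $Y$ are then the pairs in $X_0\times Y_0$ for some $X_0\subset X$ and $Y_0\subset Y$. The graph has no cut vertex, so $|X_0|,|Y_0|\ge2$. Hence there is a $4$-cycle $v_1v_2v_3v_4$ that alternates between $X_0$ and $Y_0$. Any $4$-cycle must use the chord, say $v_1v_4$, so $v_2$ and $v_3$ have degree two. It follows that $|X_0|=|Y_0|=2$, and the only edges between $X$ and $Y$ are those of the $4$-cycle. But the rest of the bad cycle is a path from $v_4$ to $v_1$ that uses none of these edges. This is a contradiction.
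\end{proof}

Let $I$ be the set of rows adjacent to $j$, and let $J$ be the set of columns adjacent to $i$. The \emph{trace} of a vertex of $I\cup J$ is the set of its neighbors in $I\cup J$. An \emph{outer component} is a component of the graph obtained from $G_S$ by deleting $I\cup J$. No outer component is adjacent to $i$ or to $j$.

\begin{prop}\label{prop:Local}
Suppose that no bad cycle contains both $i$ and $j$. Then:
\begin{enumerate}
\item the traces of the rows in $I$ are totally ordered by inclusion;
\item no outer component has neighbors in both $I$ and $J$;
\item all neighbors in $I\cup J$ of an outer component have the same trace.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) fails, there are $k_1,k_2\in I$ and $l_1,l_2\in J$ with $k_1l_1,k_2l_2\in S$ and $k_1l_2,k_2l_1\notin S$. Then $j,k_1,l_1,i,l_2,k_2$ is a $6$-cycle whose only chord is $ij$.

Suppose that an outer component has neighbors $k\in I$ and $l\in J$. Among the paths from $k$ to $l$ whose interior is nonempty and lies in the component, take a shortest one. Together with $l,i,j,k$ it forms a cycle of length at least six whose only possible chord is $kl$. This proves (2).

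For (3), by symmetry suppose that an outer component has neighbors $k_1,k_2\in I$, and that $l\in J$ is adjacent to $k_1$ but not to $k_2$. Take a shortest path from $k_2$ to $k_1$ with interior in the component. Together with $k_1,l,i,j,k_2$ it forms a cycle of length at least six. By (2), the vertex $l$ has no neighbor in the component. So the only chord is $k_1j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rational}]
Suppose that $i$ and $j$ lie on a bad cycle of length $2q$. By Proposition \ref{prop:BadCycle}, the subtable on its vertices has no branch. By Proposition \ref{prop:Beta}(3), it has $\beta\ge q-1$. Theorem \ref{thm:Degree} and Corollary \ref{cor:Monotone} show that $\hat p_{ij}$ has degree at least $q-1\ge2$.

Now suppose that there is no such cycle. Let $J_1\subsetneq\dots\subsetneq J_d=J$ be the traces of the rows in $I$. Let $I_s$ be the set of rows in $I$ whose trace contains $J_s$, so that $I=I_1\supsetneq\dots\supsetneq I_d$. Every rectangle in $S$ that contains $ij$ lies in $I\times J$. Therefore
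\[
\Max(ij)=\{I_s\times J_s\mid 1\le s\le d\},\qquad\Int(ij)=\{I_{s+1}\times J_s\mid1\le s<d\}.
\]
Let $I_*\times J_*$ be one of these rectangles. There is no edge between $I\setminus I_*$ and $J\setminus J_*$. Let $Y$ consist of $I_*\cup(J\setminus J_*)$ and all outer components adjacent to this set. Whether a vertex of $I\cup J$ belongs to $Y$ depends only on its trace. So by Proposition \ref{prop:Local}, no edge leaves $Y$ from an outer component. The edges that leave $Y$ are thus exactly the cells of $I_*\times J_*$, each with its row in $Y$. Hence the sum of any table on $S$ over $I_*\times J_*$ is its signed margin $\lambda_Y$.

In particular, $u$ and the fitted table $\hat P_{kl}=x_ky_l$ have the same sum over each of these rectangles. Write $x_{I_*}$ and $y_{J_*}$ for the sums of the coordinates of $x$ and $y$ over $I_*$ and $J_*$. Then $(I_*\times J_*)^+=x_{I_*}y_{J_*}$, and also $u_{i+}=x_iy_{J_d}$ and $u_{+j}=x_{I_1}y_j$. So
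\[
\frac{u_{i+}u_{+j}\prod_{C\in\Int(ij)}C^+}{\prod_{D\in\Max(ij)}D^+}
=\frac{x_iy_{J_d}\cdot x_{I_1}y_j\cdot\prod_{s<d}x_{I_{s+1}}y_{J_s}}{\prod_{s\le d}x_{I_s}y_{J_s}}=x_iy_j=\hat P_{ij}.
\]
This proves \eqref{eqn:Clique}, and so $\hat p_{ij}$ is rational.
\end{proof}

The bound $q-1$ is attained when $q$ is even and $G_S$ is a cycle of length $2q$, since that model has ML-degree $q-1$ \cite[Section~4]{CS}. We end by showing that a typical pattern of structural zeros is as far from the rational case as its size allows.

\begin{cor}
Every cell of an $m\times n$ table has degree at most $\binom{m+n-2}{m-1}$. If $S\subset[n]\times[n]$ is chosen uniformly at random, then with probability tending to one, all cells of $S$ have the same degree, and this degree is $(1-o(1))\binom{2n-2}{n-1}$.
\end{cor}

\begin{proof}
Let $\lambda$ be generic. The proof of Lemma \ref{lem:Det} gives $\beta(A)$ independent elements $\theta_Q$ of $V$, so $\dim V=\beta(A)$ by Proposition \ref{prop:Dim}. Apply this to a positive matrix with no vanishing minor, whose matroid is uniform. It shows that (V2) and (V3) alone define a space of dimension $\binom{m+n-2}{m-1}$. Condition (V1) adds one equation for each singular square submatrix of $A$. If there are $s(A)$ of these, then
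\[
\binom{m+n-2}{m-1}-s(A)\le\beta(A)\le\binom{m+n-2}{m-1}.
\]
With Proposition \ref{prop:Generic}(2), this gives the upper bound.

By a theorem of Koml\'os \cite{Kom}, the probability $\pi_d$ that a random $d\times d$ matrix of zeros and ones is singular tends to zero. So the expected value of $s(A)$ is $\sum_d\binom nd^2\pi_d=o\big(\binom{2n}n\big)$. By Markov's inequality, $s(A)=o\big(\binom{2n-2}{n-1}\big)$ with probability tending to one.

It remains to show that, with probability tending to one, $A$ is connected and has no branch at any cell. An isolated vertex occurs with probability at most $2n\cdot2^{-n}$. Fix a vertex set $Y$ of size $d$ with $2\le d\le n$. The two blocks in \eqref{eqn:Kappa} have at least $dn-d^2/2$ entries, and at most $2^{n+d+1}$ ways of filling them have $\kappa(Y)\le1$. So the probability that some such $Y$ has $\kappa(Y)\le1$ is at most
\[
\sum_{d=2}^n(2n)^d\,2^{\,n+d+1-dn+d^2/2}\le(2n)^2\,2^{5-n}+\sum_{d=3}^n(2n)^d\,2^{\,d+1-dn/6},
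\]
which tends to zero. Since $\kappa(Y)=\kappa(E\setminus Y)$, outside these events $A$ is connected and is its own core at every cell. Theorem \ref{thm:Degree} completes the proof.
\end{proof}

\end{document}
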